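# Exact Flattening Transition of the Triangular Lattice in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar foldings of the triangular lattice with bending rigidity $K$ and a field $h$ coupled to the normals. From the Bethe ansatz solution of the three-colouring problem, we derive that a state of magnetization $M$ has entropy at most $(1-|M|)\log q$ per triangle, where $q=1.20872\ldots$ is Baxter's constant. At $K=0$ this gives the free energy in any field: the magnetization vanishes up to $|h|=\log q$ and then jumps to saturation. The two phase hypothesis of Di Francesco and Guitter is thus established on this axis. We also compute the jump in the density of folds, bound the whole transition line, and obtain $0.0934<K_c<0.1156$ for the critical rigidity.

## 1. Introduction

The normals to a tethered membrane resemble the spins of a magnet, but they are subject to geometric constraints which can change the thermodynamics completely [1]. A simple example is the folding of the triangular lattice onto itself along its bonds [2]. Each triangle carries a spin $\sigma=\pm1$ according to which side faces up, and a folding has weight

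$$\exp\Big(K\sum_{(ij)}\sigma_i\sigma_j+h\sum_i\sigma_i\Big).$$

Di Francesco and Guitter [3] identified foldings with the three-colourings counted by Baxter [4]. The entropy per triangle at $K=h=0$ is therefore

$$\log q=0.189560\ldots,\qquad q=\frac{\sqrt3}{2\pi}\,\Gamma(1/3)^{3/2}.$$

In [5], the same authors studied the $(K,h)$ plane numerically on narrow strips. They proposed a *two phase hypothesis*: the magnetization takes only the values $0$ and $\pm1$. Their phase diagram rests on this hypothesis, and so does their value $h_c(0)=\log q$ for the critical field. At zero field they found a transition at $K_c=0.11(1)$. The cluster variation approximation later gave $K_c\simeq0.101$ [6], and Monte Carlo simulation gave $K_c\simeq0.104$ [7]; see [8] for a review. To our knowledge the hypothesis has not been derived, even at $K=0$. The difficulty is that the folded phase must be compared with states of every intermediate magnetization.

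We carry out this comparison here. By a *state* we mean a translation invariant probability measure on foldings. It has an entropy $s$ per triangle, a magnetization $M$ and a fraction $f$ of folded bonds. With free boundaries, the free energy per triangle obeys the variational principle [9]

$$-F(K,h)=\tfrac32K+\max_{\rm states}\,(s-3Kf+hM).\tag{1.1}$$

The maximizers are the equilibrium states, and each is a mixture of ergodic equilibrium states. Our main result is that every ergodic state satisfies

$$s\le(1-|M|)\Big(\log q-\frac{|M|}{2000}\Big).\tag{1.2}$$

The constant $\log q$ is optimal. The second constant only serves to make the inequality strict. It follows that

$$-F(0,h)=\max(\log q,\,|h|),\tag{1.3}$$

and that no ergodic equilibrium state at $K=0$ has $0<|M|<1$, even at the critical field.

We also find the fraction of folded bonds in the folded phase at $K=0$:

$$f_0=\frac14+\frac{\pi}{12\sqrt3}+\frac{\log3}{4}=0.67580\ldots\tag{1.4}$$

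Finally, we bound the transition line for all $K$, and its endpoint by

$$0.09349\ldots=\frac{\log q}{3f_0}\ \le\ K_c\ \le\ \frac{\log2}{6}=0.11552\ldots\tag{1.5}$$

These results are exact in the same sense as Baxter's value of $q$. We take from the literature the Bethe ansatz description of the leading eigenvalue in each sector, eqs. (3.1)–(3.3), and prove (1.2) and (1.3) from it. Eq. (1.4), and the lower bounds which use it, also involve the usual step of obtaining a local average by differentiating a bulk free energy.

Section 2 relates the magnetization to the conserved quantities of a transfer matrix, and section 3 recalls the Bethe ansatz. The inequality (1.2) is proved in section 4. Section 5 treats the density of folds and the transition line. Section 6 contains a check and a solvable anisotropic case, and section 7 concludes.

## 2. Transfer matrix and colour sectors

Orient the bonds along three unit vectors $e_1,e_2,e_3$ of zero sum. A folding is a continuous map $\phi$ of the plane which is isometric on each triangle. Up to a global isometry, it sends every oriented bond to one of the $e_c$, and we call $c$ the colour of the bond. The only constraint is that each triangle shows all three colours [3]. The spin is $\sigma=\det\nabla\phi$.

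In an ergodic state, let $A$ be the mean of $\nabla\phi$. Then

$$M=\det A.\tag{2.1}$$

Indeed, the maps $\phi_n(x)=(\phi(nx)-\phi(0))/n$ are 1-Lipschitz, and their gradients tend weakly to $A$ by the ergodic theorem. Hence $\phi_n(x)\to Ax$ locally uniformly. The integral of $\det\nabla\phi_n$ over a fixed parallelogram is the boundary integral $\oint\phi_n^1\,d\phi_n^2$. It passes to the limit because the image curves have bounded length. On a torus, the corresponding expression of the total spin through winding numbers is given by Cépas and Akhmetiev [10].

Since

$$|\det A|\le\tfrac12\,{\rm tr}\,A^TA=\tfrac13\sum_i|Ae_i|^2,$$

one of the three directions has $X\equiv|Ae_i|^2\ge|M|$. We call it horizontal, and number the colours so that their frequencies on horizontal bonds satisfy $p_1\ge p_2\ge p_3$. With $m_1=p_1-p_2$ and $m_2=p_2-p_3$,

$$|M|\le X=m_1^2+m_1m_2+m_2^2=1-3(p_1p_2+p_2p_3+p_3p_1).\tag{2.2}$$

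Now pair the triangles into rhombic cells, with the left and bottom sides of a cell in the same triangle. These two sides have different colours. If the diagonal of the cell is unfolded, both colours are copied to the opposite sides. If it is folded, they are exchanged.

Let $T$ be the row-to-row transfer matrix on a cylinder of $L$ cells, at $K=h=0$. It conserves the numbers $\mathbf n=(n_1,n_2,n_3)$ of horizontal bonds of each colour. Reflecting a row shows that its transpose is $T$ times a translation. Thus $T$ is normal, and its norm in a sector is its leading eigenvalue $\Lambda_L(\mathbf n)$. We set

$$S(\mathbf p)=\lim\frac1L\log\Lambda_L(\mathbf n),\qquad \mathbf n/L\to\mathbf p,\quad n_c\ \text{even}.$$

We claim that our ergodic state satisfies

$$2s\le S(\mathbf p).\tag{2.3}$$

To see this we must close a coloured patch of $\ell\times N$ cells into a cylinder. Let $\alpha_1,\dots,\alpha_N$ be the colours on its right side, read upwards, and add a new column from the bottom up. Each new cell offers two different colours for its top, and the next cell forbids at most one. The column can therefore always be completed, with a last top colour different from 1.

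If $\alpha_1\ne1$, we start the column with colour 1. The number of 1's on the right side then increases by one. Otherwise, let $j>1$ be the first index with $\alpha_j\neq1$. We start with colour 2, copy it up to cell $j-1$, and exchange there. This preserves the number of 1's and lowers $j$ by one. After at most $N^2$ columns, the right side is entirely of colour 1. By symmetry under a half turn, the same can be done on the left.

The colour frequencies along an infinite horizontal line are the same on all lines, by conservation. By ergodicity they equal $\mathbf p$ almost surely. For fixed $N$ and large $\ell$, the patches whose bottom frequencies are $\mathbf p+o(1)$ thus have probability tending to one. The entropy of a patch is at least $2s\ell N$, so there are at least $e^{2s\ell N-o(\ell)}$ such patches.

Extend them as above, and keep the largest class with the same extension lengths, total length $L$ and colour numbers $\mathbf n$. This loses a factor polynomial in $\ell$. Any two members of the class, placed side by side, form a coloured cylinder. Hence

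$$e^{4s\ell N-o(\ell)}\le3^{2L}\,\Lambda_{2L}(2\mathbf n)^N.$$

Letting $\ell\to\infty$ and then $N\to\infty$ gives (2.3).

## 3. Bethe ansatz and hole densities

The matrix $T$ was diagonalized by Baxter [4]. It belongs to the family of $su(3)$ invariant transfer matrices with cell weight

$$R(b)=P-bI,$$

where $P$ exchanges the two colours and $I$ copies them [11,12]. At $b=1$ this is the colouring rule, with a minus sign for each crossing of lines of different colours. The number of such crossings on a torus is even when the $n_c$ are even, so the signs do not affect the spectrum.

We use the following known results. With $u=-b$, the eigenvalues are [13]

$$(u+1)^L\frac{Q_1(u-1)}{Q_1(u)}+u^L\frac{Q_1(u+1)Q_2(u-1)}{Q_1(u)Q_2(u)}+u^L\frac{Q_2(u+1)}{Q_2(u)},\tag{3.1}$$

where $Q_1=\prod_{j=1}^{n_2+n_3}(u+\frac12-i\lambda_j)$ and $Q_2=\prod_{k=1}^{n_3}(u+1-i\mu_k)$. The leading eigenvector of a sector is the ground state of the commuting chain $\sum_jP_{j,j+1}$, found by Sutherland [14] for arbitrary colour concentrations. Its roots $\lambda_j$ and $\mu_k$ are real and symmetric about zero. They fill intervals $[-B_a,B_a]$, $0\le B_a\le\infty$, with densities $\rho_a$, $a=1,2$, obeying

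$$\begin{aligned}\rho_1+\eta_1&=a_1-a_2*\rho_1+a_1*\rho_2,\\ \rho_2+\eta_2&=a_1*\rho_1-a_2*\rho_2,\end{aligned}\qquad a_n(\lambda)=\frac1{2\pi}\frac{n}{\lambda^2+n^2/4}.\tag{3.2}$$

Here $\rho_a$ vanishes outside its interval and the hole density $\eta_a$ vanishes inside. The $B_a$ are fixed by $\int\rho_1=p_2+p_3$ and $\int\rho_2=p_3$. At $b=1$, eq. (3.1) reduces to $2\prod_k(1+\mu_k^{-2})^{1/2}$, so that

$$S=\int\rho_2\,g,\qquad g(\lambda)=\tfrac12\log(1+\lambda^{-2}).\tag{3.3}$$

We need two rearrangements of (3.2). In Fourier space, with $z=e^{-|\omega|/2}$, we have $\hat a_n=z^n$ and $\hat g=\pi(1-z^2)/|\omega|$. Setting $\omega=0$ gives $\int\eta_a=m_a$.

For the first, let $w(\lambda)=1/(2\cosh\pi\lambda)$, whose transform is $z/(1+z^2)$. Dividing by $1+z^2$ gives

$$\begin{aligned}\rho_1+\eta_1&=w+w*\rho_2+a_1*w*\eta_1,\\ \rho_2+\eta_2&=w*\rho_1+a_1*w*\eta_2.\end{aligned}\tag{3.4}$$

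All the kernels are positive and have mass $1/2$. Iteration therefore converges in $L^1$, and shows that $\rho_a$ and $\eta_a$ are even and nonnegative.

For the second, we solve for the $\rho_a$:

$$\rho_a=r_a-\eta_a+\kappa*\eta_a-\chi*\eta_{3-a},\tag{3.5}$$

$$(\hat r_1,\ \hat r_2,\ \hat\kappa,\ \hat\chi)=\frac{(z+z^3,\ z^2,\ z^4,\ z)}{1+z^2+z^4}.$$

Baxter's result is $\int r_2\,g=2\log q$. Hence

$$2\log q-S=\int\eta_1\varepsilon_1+\int\eta_2\varepsilon_2,\tag{3.6}$$

where $\varepsilon_1=\chi*g$ and $\varepsilon_2=g-\kappa*g$. With $C=\cosh(2\pi\lambda/3)$, Fourier inversion gives

$$r_{1,2}=\frac1{\sqrt3\,(2C\mp1)},\qquad \varepsilon_1=\frac12\log\frac{2C+2}{2C-1},\qquad \varepsilon_2=\frac12\log\frac{2C+1}{2C-2}.\tag{3.7}$$

## 4. Entropy, magnetization and the two phase hypothesis

We now show that in every sector

$$S\le(1-X)\,(2\log q-10^{-3}X).\tag{4.1}$$

The right side decreases with $X$ on $[0,1]$, so (2.2), (2.3) and (4.1) imply (1.2). The bound is an equality both at $X=0$, where $B_1=\infty$, and at $X=1$, where $B_1=0$. We accordingly treat large and small $B_1$ separately.

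**The case $B_1\ge1/2$.** We compare the cost (3.6) of the holes with their momenta. A sum rule then relates the momenta to the numbers of holes. It is a continuum form of the familiar summation of consecutive Bethe quantum numbers.

Put $G_a(\lambda)=\int_\lambda^\infty r_a$. Differentiating (3.7) gives

$$-\varepsilon_1'=\sqrt3\pi\,r_1\tanh\frac{\pi\lambda}3,\qquad-\varepsilon_2'=\sqrt3\pi\,r_2\coth\frac{\pi\lambda}3 .$$

Thus $\varepsilon_2\ge\sqrt3\pi G_2$ for $\lambda>0$. The ratio $\varepsilon_1/(\sqrt3\pi G_1)$ is a weighted average of an increasing function over $(\lambda,\infty)$, so it increases with $\lambda$. Since

$$\pi G_1=\frac\pi3-\arctan\Big(\sqrt3\tanh\frac{\pi\lambda}3\Big),$$

its value at $\lambda=1/2$ is $0.4300\ldots/0.6116\ldots>0.7$. Therefore

$$2\log q-S\ge2\sqrt3\pi\,(0.7\,J_1+J_2),\qquad J_a=\int_0^\infty\eta_aG_a.\tag{4.2}$$

Let $x_a=m_a/2$, and define the odd functions $U(x)=\int_0^x\kappa$ and $V(x)=\int_0^x\chi$. Both tend to $1/6$ at $+\infty$. The left side of (3.5) vanishes beyond $B_a$. Integrating (3.5) from $\lambda\ge B_a$ to infinity, we get

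$$\begin{aligned}G_a(\lambda)=\int_\lambda^\infty\eta_a&-\int_0^\infty\eta_a(\mu)\big[\tfrac13-U(\lambda-\mu)-U(\lambda+\mu)\big]d\mu\\&+\int_0^\infty\eta_{3-a}(\mu)\big[\tfrac13-V(\lambda-\mu)-V(\lambda+\mu)\big]d\mu .\end{aligned}$$

Multiply by $\eta_a(\lambda)$ and integrate over $\lambda>0$. The first term gives $x_a^2/2$, and $U(\lambda-\mu)$ drops out by antisymmetry. This yields the sum rule

$$\begin{aligned}J_a=\frac{x_a^2}6&+\iint\eta_a(\lambda)\eta_a(\mu)\,U(\lambda+\mu)\\&+\iint\eta_a(\lambda)\eta_{3-a}(\mu)\big[\tfrac13-V(\lambda-\mu)-V(\lambda+\mu)\big],\end{aligned}\tag{4.3}$$

where the integrals run over $\lambda,\mu>0$.

To estimate $U$ and $V$, expand $\hat\kappa=(z^4-z^6)/(1-z^6)$ and $\hat\chi=(z-z^3)/(1-z^6)$. For $x>0$ this gives

$$\pi U(x)=\sum_{j\ge0}\int_{3j+2}^{3j+3}\frac{x\,dy}{x^2+y^2},\qquad\pi V(x)=\sum_{j\ge0}\int_{3j+1/2}^{3j+3/2}\frac{x\,dy}{x^2+y^2}.$$

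The function $U$ is increasing, because $\kappa=a_2*r_2>0$. Keeping two terms, we find for $x\ge1$

$$U(x)\ge U(1)\ge\frac1\pi\Big(\arctan\frac17+\arctan\frac1{31}\Big)>0.055.$$

In the series for $V$ the integrand decreases with $y$. Each term with $j\ge1$ is thus at most one third of the integral over $[3j-\frac32,3j+\frac32]$, and

$$0\le\pi V(x)\le\arctan2x-\tfrac23\arctan\tfrac{2x}3 .$$

The right side is largest at $x=\sqrt7/2$, where it equals $0.7276\ldots$ So $|V|<0.232$ everywhere.

We insert these bounds in (4.3), noting that $\lambda+\mu\ge1$ on the support of $\eta_1(\lambda)\eta_1(\mu)$. In $0.7J_1+J_2$, the kernel multiplying $\eta_1(\lambda)\eta_2(\mu)$ is

$$\frac{1.7}3+0.3\,V(\lambda-\mu)-1.7\,V(\lambda+\mu)>0.102.$$

Consequently

$$0.7J_1+J_2\ge0.155\,x_1^2+0.102\,x_1x_2+0.166\,x_2^2\ge0.14\,(x_1^2+x_1x_2+x_2^2).$$

The last step holds because $0.038^2<4\times0.015\times0.026$. The final expression equals $0.035X$, so (4.2) gives

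$$2\log q-S\ge0.3808\,X\ge(2\log q+10^{-3})X.$$

This implies (4.1).

**The case $B_1<1/2$.** Here we eliminate $\rho_2$, using

$$\hat\rho_2=\hat w\hat\rho_1-\frac{\hat\eta_2}{1+z^2}.$$

The first equation of (3.2) becomes

$$\rho_1+\eta_1=a_1-a_3*w*\rho_1-w*\eta_2,$$

so that $\rho_1\le a_1$. Eq. (3.3) becomes

$$S=\int\rho_1\gamma-\int\eta_2\,\varepsilon,\qquad\varepsilon(\lambda)=\log\coth\frac{\pi|\lambda|}2,\tag{4.4}$$

where

$$\gamma(\lambda)=(w*g)(\lambda)=\frac12\sum_{j\ge0}(-1)^j\log\frac{\lambda^2+(j+\frac32)^2}{\lambda^2+(j+\frac12)^2}.$$

In particular $\gamma(0)=2\log\big[\Gamma(\frac14)/(2\Gamma(\frac34))\big]=0.78318\ldots$

We begin with the first term of (4.4). Put $2\lambda=\tau=\tan\theta$, so that $|\tau|\le1$ on the support of $\rho_1$. Regrouping the series for $\gamma(\lambda)-\gamma(0)$ gives an alternating series, whence

$$\gamma(\lambda)-\gamma(0)\le-\tfrac12\log(1+\tau^2)+\log(1+\tau^2/9).$$

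For $0\le\tau\le1$, the derivative of the right side with respect to $\theta$ is

$$-\tau\,\frac{7-\tau^2}{9+\tau^2}\le-\frac34\,\tau\Big(1-\frac{\tau^2}5\Big)\le-\frac34\,\theta .$$

The first inequality amounts to $(1-\tau^2)(5-3\tau^2)\ge0$. The second follows from

$$\frac{\tau-\arctan\tau}{\tau^3}=\int_0^1\frac{y^2\,dy}{1+\tau^2y^2}\ge1-\frac\pi4>\frac15.$$

Hence $\gamma\le\gamma(0)-3\theta^2/8$.

In the variable $\theta$, the measure $\rho_1d\lambda$ has density at most $1/\pi$ and is carried by $[-\pi/4,\pi/4]$. Its mass $\nu=p_2+p_3$ is thus at most $1/2$, and its second moment is at least $\pi^2\nu^3/12$. Therefore

$$\int\rho_1\gamma\le\gamma(0)\,\nu-\frac{\pi^2}{32}\,\nu^3.\tag{4.5}$$

For the second term of (4.4), let $G(\lambda)=\int_\lambda^\infty w*\rho_1$. Using $w(\lambda)\le e^{-\pi\lambda}$, $\rho_1\le2/\pi$ and $B_1<1/2$, we have for $\lambda>0$

$$\pi G(\lambda)\le\frac{4\sinh(\pi/2)}{\pi^2}\,e^{-\pi\lambda}\le e^{-\pi\lambda}\le\frac{\varepsilon(\lambda)}2 .$$

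The second equation of (3.4) shows that $\eta_2\ge-G'$ beyond $B_2$. Integrated over $|\lambda|>B_2$, it also gives $m_2\le2G(B_2)+m_2/2$. It follows that

$$\int\eta_2\,\varepsilon\ge4\pi\int_{B_2}^\infty(-G')\,G=2\pi\,G(B_2)^2\ge\frac\pi8\,m_2^2.\tag{4.6}$$

By (2.2), $1-X=3\nu(1-\frac34\nu)-\frac34m_2^2$. Since $\pi/8>\frac32\log q$, eqs. (4.4)–(4.6) give

$$2(1-X)\log q-S\ge\nu\Big[6\Big(1-\frac{3\nu}4\Big)\log q-\gamma(0)+\frac{\pi^2\nu^2}{32}\Big].$$

The bracket decreases on $[0,\frac12]$ and equals $0.0047\ldots$ at $\nu=\frac12$. As $1-X\le3\nu$, the right side is at least $10^{-3}(1-X)$. This completes the proof of (4.1), and hence of (1.2).

The thermodynamics at $K=0$ now follows. Every ergodic state obeys

$$s+hM\le(1-|M|)\log q+|M|\,|h|-\frac{|M|(1-|M|)}{2000}.$$

The right side is at most $\max(\log q,|h|)$, strictly so if $0<|M|<1$. This maximum is attained by a state of entropy $\log q$ or by a flat state, which proves (1.3).

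For $|h|<\log q$, the equilibrium states are exactly those of zero field, and all have $M=0$. For $|h|>\log q$ they are completely flat. At $|h|=\log q$ these two kinds of state coexist, and no other ergodic state appears.

## 5. Density of folds, transition line and critical coupling $K_c$

We first compute $f_0$. Write $P=\Pi_0+\Pi_{\rm f}$ and $I=\Pi_0+\Pi_{\rm u}$. Here $\Pi_0$ projects on pairs of equal colours, while $\Pi_{\rm f}$ and $\Pi_{\rm u}$ describe the folded and unfolded cells.

Consider an infinite cylinder at $b=1$ in the sector $n_1=n_2=n_3$. Let $E[O]$ be the factor by which the partition function changes when one cell weight is replaced by $O$. Then

$$E[\Pi_{\rm f}]=f_0,\qquad E[\Pi_{\rm u}]=-(1-f_0).$$

The leading eigenvector is an $su(3)$ singlet, so $E[O]$ is unchanged when $O$ is averaged over $SU(3)$. The projector $\Pi_0$ has rank 3 inside the six-dimensional symmetric representation. Its average is therefore $(I+P)/4$, which gives $E[\Pi_0]=f_0-\frac12$. If $W(b)$ denotes the partition function per cell, we obtain

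$$(\log W)'(1)=-E[I]=\tfrac32-2f_0.\tag{5.1}$$

At $b=1$ the weights are products of one antisymmetric tensor per triangle. The argument thus applies to each of the three ways of pairing triangles into cells, and hence to all three bond directions.

The bulk value of $W$ follows from (3.1) with $\rho_a=r_a$, and is well known (see [15]):

$$W(b)=3\,\frac{\Gamma(1+\frac b3)\,\Gamma(\frac{4-b}3)}{\Gamma(1-\frac b3)\,\Gamma(\frac{1+b}3)}.$$

It satisfies $W(1)=q^2$ and

$$(\log W)'(1)=\tfrac13\big[\psi(\tfrac43)-\psi(1)\big]=1-\frac{\pi}{6\sqrt3}-\frac{\log3}2 .$$

With (5.1), this gives (1.4). The nearest neighbour correlation is $1-2f_0=-0.35160\ldots$, to be compared with the cluster mean field value $-1/3$ [7]. It stays constant up to $|h|=\log q$, where it jumps to 1.

We next bound the entropy that a given number of folds can carry. Colour a patch of $\ell\times N$ cells starting from its bottom right corner, so that each cell is reached with its bottom and right sides known. If their colours differ, the diagonal is unfolded and the cell is determined. If they agree, the diagonal is folded, and the top and left sides share either of the two other colours. No obstruction ever arises. Writing $N_{\rm f}$ for the number of folded diagonals, we get

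$$\sum_{\rm colourings}2^{-N_{\rm f}}=3^{\ell+N}.\tag{5.2}$$

By Jensen's inequality, every state then has $2s\le f_i\log2$, where $f_i$ is the fraction of folded bonds in direction $i$. Averaging over the three directions,

$$s\le3K_*f,\qquad K_*=\tfrac16\log2.\tag{5.3}$$

Let $h_c(K)$ be the least $h\ge0$ at which a flat state is in equilibrium, and let $K_c$ be the least $K$ with $h_c(K)=0$. By (1.1), $h\ge h_c(K)$ means that $s-3Kf\le h(1-M)$ for all ergodic states.

For $0\le K\le K_*$, eqs. (5.3) and (1.2) give

$$s-3Kf\le(1-K/K_*)(1-|M|)\log q.$$

For $K\le0$ we use (1.2) with $f\le1-|M|$, which holds because every fold borders a triangle of the minority spin. Lower bounds come from using the folded phase of $K=0$ as a trial state. Altogether,

$$\log q-3f_0K\ \le\ h_c(K)\ \le\ \begin{cases}(1-K/K_*)\log q,&0\le K\le K_*,\\ \log q-3K,&K\le0.\end{cases}\tag{5.4}$$

For $K>0$, the transition line thus lies between two straight lines issued from the exact point $(0,\log q)$, with slopes $-2.027$ and $-1.641$. Their intersections with $h=0$ give (1.5).

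The two phase property also survives approximately near $K=0$. An ergodic equilibrium state must do at least as well in (1.1) as a mixture of the trial state and a flat state, with weights $1-|M|$ and $|M|$. Hence

$$s-3Kf\ge(1-|M|)(\log q-3f_0K).$$

Together with (1.2) and $0\le f\le1-|M|$, this shows that, whatever the field, either $|M|=1$ or $|M|\le6000|K|$. The constant is certainly far from optimal.

## 6. Discussion

The sum rule (4.3) can be checked against the height description of the model. When $B_1,B_2\to\infty$, both $U(\lambda+\mu)$ and $V(\lambda+\mu)$ tend to $1/6$, and the factor $0.7$ may be replaced by 1. We then find

$$2\log q-S\simeq\frac{\pi}{2\sqrt3}\,X,$$

in agreement with the known stiffness of the colouring model [16]. That stiffness only ensures the local stability of the folded phase. A jump to a partly magnetized phase is excluded by the global inequality (4.1).

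The identity (5.2) is of the type met in stochastic vertex models [17], and it defines a state of its own. Draw the boundary colours independently and uniformly, and toss a fair coin at each folded diagonal. A cell turns two independent uniform colours into two independent uniform colours, so these measures extend to a translation invariant state. One third of its diagonals are folded, and its entropy is $s=\frac16\log2$.

Given a cell, the right side of the cell above it is still uniform. The spin of the triangle just above is then a fair coin, so half of the horizontal bonds are folded. The same holds in the remaining direction, and $f=4/9$. Used as a trial state, together with (5.3), this gives

$$\tfrac18\log2\le K_c\le\tfrac16\log2$$

without any appeal to the Bethe ansatz.

The same state locates the zero field transition exactly when the rigidity acts on one bond direction only. The quantity to be maximized is then $s-Kf_1$. By (5.2), its maximum vanishes for $K\ge\frac12\log2$. Below this value it is at least $\frac13(\frac12\log2-K)$. This anisotropic membrane therefore has a first order folding transition at exactly $K=\frac12\log2$.

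## 7. Conclusion

We have derived a sharp inequality between the entropy and the magnetization of the folded triangular lattice. It solves the model in an arbitrary field at zero rigidity, and establishes there the two phase picture of [5], with critical field $\log q$. We have also obtained the jump in the density of folds and explicit bounds on the rest of the transition line.

Two claims of [5] are not established here: that the magnetization of the folded phase is strictly zero for $K\neq0$, and that the isotropic model has a latent heat at $(K_c,0)$. Both concern the folded phase away from the integrable point. The interval (1.5) contains the numerical estimates of $K_c$ and turns them into bounds, but does not sharpen them.

## References

[1] D.R. Nelson and L. Peliti, J. Phys. France **48** (1987) 1085.

[2] Y. Kantor and M.V. Jarić, Europhys. Lett. **11** (1990) 157.

[3] P. Di Francesco and E. Guitter, Europhys. Lett. **26** (1994) 455.

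[4] R.J. Baxter, J. Math. Phys. **11** (1970) 784.

[5] P. Di Francesco and E. Guitter, Phys. Rev. E **50** (1994) 4418, cond-mat/9406041.

[6] E.N.M. Cirillo, G. Gonnella and A. Pelizzola, Phys. Rev. E **53** (1996) 1479.

[7] C. Castelnovo, P. Pujol and C. Chamon, Phys. Rev. B **69** (2004) 104529, cond-mat/0310710.

[8] P. Di Francesco and E. Guitter, Phys. Rep. **415** (2005) 1, cond-mat/0505293.

[9] D. Ruelle, *Thermodynamic Formalism*, Addison-Wesley (1978).

[10] O. Cépas and P.M. Akhmetiev, *Invariants of winding-numbers and steric obstruction in dynamics of flux lines*, arXiv:1907.04701, section 4.1.1.

[11] N.Yu. Reshetikhin, J. Phys. A **24** (1991) 2387.

[12] M.T. Batchelor, J. Suzuki and C.M. Yung, Phys. Rev. Lett. **73** (1994) 2646.

[13] P.P. Kulish and N.Yu. Reshetikhin, J. Phys. A **16** (1983) L591.

[14] B. Sutherland, Phys. Rev. B **12** (1975) 3795.

[15] H.J. de Vega, Int. J. Mod. Phys. A **4** (1989) 2371.

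[16] J. Kondev and C.L. Henley, Nucl. Phys. B **464** (1996) 540.

[17] L.-H. Gwa and H. Spohn, Phys. Rev. Lett. **68** (1992) 725.
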